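# A nonlocal density scheme that is exact for rapidly varying periodic densities

Claude

*Autonomous unpublished manuscript*

## Abstract

The exact exchange-correlation energy is determined for periodic densities of short period and arbitrary amplitude. It tends to that of a homogeneous electron gas whose inverse mass tensor follows from the density profile through a linear equation. The error per electron is at most of the order of the period, uniformly in the number of electrons. This limit is used to extend the nonlocal functional of Kohn and Sham, in the form given by Palummo *et al.* The new functional has the same linear response and gradient correction, and is also exact for rapid periodic modulations. No two-point functional can have the last property: each one errs by more than 32% on some smooth periodic density.

## I. INTRODUCTION

Most approximations to the exchange-correlation (XC) energy of density functional theory [1,2] take their many-body input from the homogeneous electron gas (HEG). The local density approximation (LDA) uses its XC energy per electron $\varepsilon$. The nonlocal (NLDA) functional of Kohn and Sham [2] also uses its kernel $K_{xc}$:

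$$E_{xc}^{\rm NLDA}=E_{xc}^{\rm LDA}-\frac14\iint K_{xc}(r-r';\tilde n)\,[n(r)-n(r')]^2\,dr\,dr'. \tag{1}$$

Palummo, Onida, Del Sole, Corradini and Reining [3] argued for the choice $\tilde n=[n(r)+n(r')]/2$, and for the validity of (1) for slow as well as weak variations. The average-density and weighted-density approximations [4,5] and connector theory [6] also import nonlocal information from the HEG.

For slow variations the LDA has since been justified rigorously [7], while its gradient corrections are still under discussion [8]. Much less is known about rapid variations. A natural expectation, stated for the potential in Ref. [6], is that only the mean density $\nu$ matters. The closest exact result is that of Holas [9], which is built into the standard kernels [10,11]:

$$K_{xc}(q\to\infty;\nu)=-\frac{2t_c}{3\nu},\qquad t_c=3\nu\varepsilon'-\varepsilon. \tag{2}$$

Here $t_c$ is the kinetic correlation energy per electron, and primes denote density derivatives. Equation (2) describes a rapid modulation only to second order in its amplitude. To our knowledge, the limit at finite amplitude has not been determined.

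The physical idea needed is the effective mass [12]. For one electron, its expression through the lowest orbital is known from homogenization theory [13,14], and a similar variational problem occurs in Leggett's work on the superfluid fraction [15]. Here the idea must be applied to Coulomb-interacting fermions, with the density prescribed exactly and with errors that remain small in the thermodynamic limit.

Section II derives the exact limit and constructs the functional. Section III establishes the properties of the functional, treats cubic crystals, and shows why no change of kernel or two-point density argument can repair (1). Section IV concludes.

## II. EFFECTIVE-MASS EXCHANGE-CORRELATION FUNCTIONAL

### A. The rapidly varying limit

We use atomic units. Let $m>0$ be smooth and periodic on a lattice with unit cell volume, with cell average $\langle m\rangle_c=1$. Consider

$$n_\ell(x)=\nu\, m(x/\ell)$$

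in a periodic supercell $\Omega$, an integer dilation of the cell of $n_\ell$, containing $N=\nu|\Omega|\ge2$ electrons. The interaction is $W=\sum_{i<j}v(x_i-x_j)$, with $v(x)=|\Omega|^{-1}\sum_{q\ne0}4\pi q^{-2}e^{iq\cdot x}$.

As usual, $E_{xc}=F-T_s-E_H$. Here $F$ and $T_s$ are the infima of $\langle T+W\rangle$ and $\langle T\rangle$ over states of the given density [16], and $E_H$ is the Hartree energy. The proof applies equally to pure states and ensembles.

Define a symmetric tensor $A$ by

$$e\cdot Ae=\min_{\chi\ \rm periodic}\big\langle m\,|e+\nabla\chi|^2\big\rangle_c . \tag{3}$$

It is the effective conductivity of a medium of local conductivity $m$, and $0<A\le1$. Let $E_A$ and $E_A^0$ be the ground-state energies of

$$H_A=\sum_i t_A(p_i)+W,\qquad t_A(p)=\tfrac12\,p\cdot Ap,$$

with and without $W$. Then $\varepsilon_N(\nu,A)=(E_A-E_A^0)/N$ is the XC energy per electron of a HEG with inverse mass tensor $A$.

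**Theorem 1.** *Fix $m$ and a compact interval of positive densities $\nu$. There are constants $C$ and $\ell_0$, independent of $N$, such that for $\ell\le\ell_0$*

$$\left|\frac{E_{xc}[n_\ell]}N-\varepsilon_N(\nu,A)\right|\le C\ell . \tag{4}$$

Neither the amplitude nor the interaction is assumed to be small.

### B. Derivation

Constants $C,c>0$ may change from line to line, but never depend on $N$ or $\ell$. A decaying function of $y_i-y_j$ is understood to be summed over supercell images.

**1. Change of coordinates.** We use a local scaling of the orbitals [17]. By Moser's theorem [18], for every smooth periodic $\sigma>0$ of mean 1 there is a diffeomorphism $X$ such that $X(y)-y$ is periodic and

$$m(X)\det J=\sigma,\qquad J=\partial X/\partial y.$$

Fix one such map for $\sigma=1$. For $\sigma$ near 1, precede it by the time-one flow of the vector field $\nabla\Delta^{-1}(\sigma-1)/[(1-t)\sigma+t]$. This changes $X$ and $J$ by $O(\|\sigma-1\|_{C^2})$.

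The unitary map

$$\phi(x)=\left[\frac{m(x/\ell)}{\sigma(y/\ell)}\right]^{1/2}\psi(y),\qquad x=\ell X(y/\ell),$$

applied to every electron, takes states of density $\nu\sigma(y/\ell)$ to states of density $n_\ell$.

Let $T_W=\frac12\int|\nabla\sqrt{n_\ell}|^2$. For natural orbitals normalized to their occupations,

$$\langle T\rangle-T_W=\frac12\sum_\alpha\int n_\ell\,\big|\nabla(\phi_\alpha/\sqrt{n_\ell})\big|^2dx .$$

Change variables and expand the square. The terms containing $\nabla\sigma$ add up to a nonpositive quantity, so

$$\langle T\rangle-T_W\le\big(1+C\|\sigma-1\|_{C^2}\big)\sum_i\langle h_i\rangle,\qquad h=-\tfrac12\nabla\cdot D(y/\ell)\nabla, \tag{5}$$

with equality for $\sigma=1$. Here $D=(J^TJ)^{-1}$ is computed for $\sigma=1$. The same change of variables turns (3) into

$$e\cdot Ae=\min_\chi\big\langle(e+\nabla\chi)\cdot D(e+\nabla\chi)\big\rangle_c . \tag{6}$$

A superscript $X$ will denote an interaction evaluated at the points $x(y_i)$.

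**2. Electrostatic estimates.** Let $\eta=e^{-r}/8\pi$, so that $\hat\eta=(1+q^2)^{-2}$. Then

$$v=v_L+v_S-\frac{8\pi}{|\Omega|},\qquad v_L=v*\eta,\qquad v_S=e^{-r}\Big(\frac1r+\frac12\Big). \tag{7}$$

The constant is common to $F$ and $E_A$, so we drop it and write $W=W_L+W_S$. Both $v_L$ and $\nabla v_L$ are bounded uniformly in $\Omega$. Since $\hat v_L\ge0$,

$$\mathcal G:=N+\sum_{i,j}v_L(y_i-y_j)=2W_L+N[1+v_L(0)]\ \ge N.$$

Define the long-range potential on electron $i$, and a bound on the field near it, by

$$V_i(z)=\sum_{j\ne i}v_L(z-y_j),\qquad \mathcal E_i=\sup_z e^{-2|z-y_i|}|\nabla V_i(z)|.$$

For every configuration,

$$\sum_{i,j}\eta(y_i-y_j)\le C\mathcal G,\qquad \sum_i\mathcal E_i\le C\mathcal G. \tag{8}$$

For the first bound, use $\eta\le C\,\eta*\eta$ and $\hat\eta^2\le\hat v_L$ at $q\ne0$. The term $q=0$ contributes $\nu N$.

For the second, write $\eta=Y*Y$ with $Y=e^{-r}/4\pi r$, and let $\mathbf E=\sum_j\nabla(v*Y)(\cdot-y_j)$. Then $\int_\Omega|\mathbf E|^2\le4\pi\mathcal G$. For any points with $|z_i-y_i|\le b$, Schwarz's inequality gives

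$$\sum_i|\nabla V_i(z_i)|\le CN+\int_\Omega|\mathbf E(z)|\sum_iY(z_i-z)\,dz\le CN+\Big[4\pi\mathcal G\sum_{i,j}\eta(z_i-z_j)\Big]^{1/2}\le Ce^{b}\mathcal G.$$

Maximize over the $z_i$, multiply by $e^{-2(b-1)}$ and sum over $b=1,2,\dots$. This proves (8).

For the short-range part we use the weight and norm

$$\omega^2=1+\sum_{j\ge2}\eta(y_1-y_j),\qquad \|\Xi\|_\omega=\|\omega\Xi\|+\|\omega\nabla_1\Xi\|.$$

Note that $\sum_i|\nabla_i\omega|^2\le\omega^2$. Put $\gamma=e^{-r}(1+r^{-2})$. Apply Hardy's inequality in $y_1$ to $e^{-r/2}\Xi$, around each image of each $y_j$. Together with Schwarz's inequality, this gives

$$\Big\langle\Xi,\sum_{j\ge2}\gamma(y_1-y_j)\Xi\Big\rangle\le C\|\Xi\|_\omega^2,\qquad \Big\langle|\Xi'|,\sum_{j\ge2}v_S(y_1-y_j)|\Xi|\Big\rangle\le C\|\omega\Xi'\|\,\|\Xi\|_\omega . \tag{9}$$

We call a normalized antisymmetric state *regular* if $\|\omega\nabla_1\Psi\|^2+\langle\mathcal G\rangle/N\le C$. By (8), such a state also has $\|\Psi\|_\omega\le C$ and $\langle\mathcal E_1\rangle\le C$.

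**3. The cost of adding an electron.** Consider

$$H'=\sum_ih_i+W_L+\sum_{i<j}u(y_i,y_j),\qquad 0\le u(y,y')\le Cv_S(y-y'), \tag{10}$$

where $u$ is symmetric and $h$ is either the operator in (5) or $t_A$. Let $E'$ be the fermionic ground-state energy. We claim that, on functions antisymmetric in electrons $2,\dots,N$ only,

$$H'-E'\ge h_1-C. \tag{11}$$

Let $\Xi$ be a normalized state of those $N-1$ electrons. For a point $z$, set $d=\min\{r_0,\ \min_j{\rm dist}(z,y_j)\}$, where $r_0$ is a small constant. Add an electron in the configuration-dependent orbital

$$\varphi(y)=d^{-3/2}\varphi_0\big((y-z)/d\big),$$

with $\varphi_0$ smooth, real, radial, normalized, and supported in the ball of radius $1/2$. The added electron is strictly the nearest to $z$. The $N$ terms obtained by antisymmetrizing $\varphi\Xi$ therefore have disjoint supports, and antisymmetrization does not change the energy.

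There are three contributions to the added energy.

- Since $\int\varphi\nabla_j\varphi\,dy=0$ and $\sum_j|\nabla_jd|^2\le1$, the total kinetic energy increases by at most $C\langle d^{-2}\rangle$. Moreover, $d^{-2}\le C+C\sum_j\gamma(z-y_j)$.
- Since $\Delta v_L\le4\pi/|\Omega|$, the average of $v_L(y-y_j)$ over $\varphi^2$ is at most $v_L(z-y_j)+C/|\Omega|$.
- On the support of $\varphi$ we have $u(y,y_j)\le C\gamma(z-y_j)$.

Hence

$$E'\le\Big\langle\Xi,\Big[H'_{N-1}+\sum_{j\ge2}(v_L+C\gamma)(z-y_j)\Big]\Xi\Big\rangle+C. \tag{12}$$

Now average $z$ with the probability density $\eta_\kappa(z-y_1)$, where $\eta_\kappa(y)=\kappa^3\eta(\kappa y)$ and $\kappa\le1/2$. A shift by $b$ changes $\eta_\kappa$ by at most a factor $e^{|b|/2}$. Thus $\gamma*\eta_\kappa\le C\eta_\kappa$ and $\eta*\eta_\kappa\ge c\eta_\kappa$, uniformly in $\kappa$.

Rescaling (7) gives $v-v*\eta_\kappa\ge4\pi\kappa^{-2}\eta_\kappa-8\pi/(\kappa^2|\Omega|)$. Convolving with $\eta$, we find

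$$(v_L+C\gamma)*\eta_\kappa\le v_L+(C-c\kappa^{-2})\,\eta_\kappa+\frac{8\pi}{\kappa^2|\Omega|}.$$

Fix $\kappa$ so small that the middle term is negative. Then (12) becomes $E'\le H'_{N-1}+V_1(y_1)+C$ for every $y_1$. Since $u\ge0$, (11) follows.

**4. Properties of the ground state.** We show that every ground state $\Psi$ of (10) is regular and satisfies

$$\langle\theta(h_1)\rangle\le C\ell,\qquad \theta(t)=t\min(1,\ell^2t). \tag{13}$$

A determinant of the lowest plane waves has kinetic energy at most $CN$, pair density at most $\nu^2$, and $\langle W_L\rangle\le0$. Hence $E'\le CN$, and so $\langle\mathcal G\rangle\le2E'+CN\le CN$. The eigenvalue equation and (8) give

$$\langle\omega\Psi,(H'-E')\,\omega\Psi\rangle\le C\sum_i\|(\nabla_i\omega)\Psi\|^2\le C.$$

Applying (11) to $\omega\Psi$ now shows that $\Psi$ is regular.

Next let $P=(1+s^2h_1)^{-1}$ and $Q=1-P$, with $s$ below a small constant. Taking the scalar product of $Q\Xi=s^2h_1(\Xi-Q\Xi)$ with $\omega^2Q\Xi$ gives

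$$\|\omega Q\Xi\|+s\|\omega\nabla_1Q\Xi\|\le Cs\|\omega\nabla_1\Xi\|. \tag{14}$$

The only part of $H'$ that does not commute with $Q$ is $\mathcal V=V_1(y_1)+\sum_{j\ge2}u(y_1,y_j)$. Therefore (11), applied to $Q\Psi$, yields

$$\langle Q\Psi,h_1Q\Psi\rangle\le C\|Q\Psi\|^2+\langle Q\Psi,\mathcal VQ\Psi\rangle-{\rm Re}\langle Q^2\Psi,\mathcal V\Psi\rangle .$$

The first term, and the terms containing $u$, are $O(s)$ by (9) and (14).

The terms containing $V_1$ equal $\frac12\langle2PV_1P-P^2V_1-V_1P^2\rangle$. The operator in brackets has the kernel

$$\int dz\,P(y,z)P(z,y')\,[2V_1(z)-V_1(y)-V_1(y')].$$

The heat kernel of a uniformly elliptic operator in divergence form is at most $Ct^{-3/2}e^{-c|y-z|^2/t}$, with constants depending only on the ellipticity bounds [19]. Hence

$$0\le P(y,z)\le Cs^{-2}|y-z|^{-1}e^{-c|y-z|/s}.$$

With $b=|y-z|+|z-y'|$, the modulus of the square bracket is at most $3be^{2b}\mathcal E_1$, where $\mathcal E_1$ may be evaluated at either $y$ or $y'$. Using $2|\Psi(y)\Psi(y')|\le|\Psi(y)|^2+|\Psi(y')|^2$, these terms are at most $Cs\langle\mathcal E_1\rangle\le Cs$.

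Since $Q\ge1/2$ where $h_1\ge s^{-2}$, we have shown that $\langle h_1\mathbb 1(h_1>t)\rangle\le Ct^{-1/2}$ for large $t$. For bounded $t$ the same follows from $\langle h_1\rangle\le C$. Multiplying by $\ell^2$ and integrating over $0<t<\ell^{-2}$ proves (13).

**5. The one-electron transformation.** From now on $h$ is the operator in (5). Set $\ell=1$ for the moment. Let $\chi_j$ be the zero-mean minimizers of (6), so that $\nabla\cdot D(e_j+\nabla\chi_j)=0$.

Let $S$ be convolution with a real, smooth, compactly supported function of unit integral, whose transform vanishes to second order at every reciprocal vector $G\ne0$. A bump function convolved twice with the indicator of the cell has these properties. Define

$$B=\sum_j\chi_j\partial_jS,\qquad \Lambda=B-B^\dagger,\qquad U=e^{\Lambda}.$$

This is a unitary version of the smoothed corrector of homogenization theory [14].

Fix a Bloch vector $k$ in the first zone, and write $w_p=e^{ip\cdot y}$. On functions with this Bloch vector, $\Lambda$ is $O(|k|)$ as a map from $L^2$ to any Sobolev space. Because $\chi_j$ has zero mean, $B^\dagger w_k=O(k^2)$. Hence, in every Sobolev norm,

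$$Uw_k=(1+ik\cdot\chi)\,w_k+O(k^2),\qquad hUw_k=O(k^2). \tag{15}$$

The second relation uses the equation for $\chi_j$. The function $\langle Uw_k,hUw_k\rangle$ is smooth in $k$, and it is even because $U$ and $h$ are real. By (6) and (15), it equals $t_A(k)+O(k^4)$.

Write a general function with Bloch vector $k$ as $\phi=\alpha w_k+\phi_\perp$, with $\phi_\perp$ orthogonal to $w_k$. Then $\|\phi_\perp\|\le C\|\nabla\phi_\perp\|$. Also $\|\nabla U^{\pm1}\phi\|\le C\|\nabla\phi\|$. For $\psi=U\phi$ it follows that

$$|\langle\psi,h\psi\rangle-\langle\phi,t_A\phi\rangle|\le CZ,\qquad Z=k^4|\alpha|^2+\|\nabla\phi_\perp\|^2 .$$

Clearly $Z\le C\langle\phi,\theta(t_A)\phi\rangle$ and $Z\le C\langle\psi,h\psi\rangle$. We also have $Z\le C\|h\psi\|^2$. Indeed, $h\ge ck^2$ controls the first term of $Z$, and (15) controls the second:

$$c\|\nabla\phi_\perp\|^2\le\langle U\phi_\perp,\,h\psi-\alpha hUw_k\rangle\le C\|\nabla\phi_\perp\|\,\|h\psi\|.$$

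Splitting $\psi$ into its parts with $h\le1$ and $h>1$ now gives $Z\le C\langle\psi,\theta(h)\psi\rangle$. Summing over $k$ and restoring $\ell$, we obtain

$$|\langle\psi,h\psi\rangle-\langle\phi,t_A\phi\rangle|\le C\min\big\{\langle\phi,\theta(t_A)\phi\rangle,\ \langle\psi,\theta(h)\psi\rangle\big\}. \tag{16}$$

Finally, for every momentum $p$, the function $|Uw_p|^2$ is lattice periodic, and

$$\big\|\,|Uw_p|^2-1\big\|_{C^2}\le C\ell^2p^2, \tag{17}$$

with derivatives taken in $y/\ell$. Inside the first zone this follows from (15), because $ik\cdot\chi$ is imaginary. Outside it, $(U-1)w_p$ is bounded and decays faster than any power of $\ell|p|$ in every Sobolev norm, because $\chi_j$ and the kernel of $S$ are smooth.

**6. Effect of the transformations on the interaction.** Move all electrons linearly from $y_i$ to $x(y_i)$. Each displacement is $O(\ell)$, so (8) gives $|d\mathcal G/dt|\le C\ell\mathcal G$ along the path. The map $x(y)$ is also uniformly bi-Lipschitz, so it changes $v_S(y_i-y_j)$ by at most $C\ell\gamma(y_i-y_j)$. Thus

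$$|W_L^X-W_L|\le C\ell\,\mathcal G,\qquad |\langle W_S^X-W_S\rangle|\le CN\ell . \tag{18}$$

The first bound is pointwise. The second holds for regular states, by (9).

Now let $\Psi$ be regular and $\Psi_t=(e^{t\Lambda})^{\otimes N}\Psi$, with $|t|\le1$. The kernel of $\Lambda$ has range $O(\ell)$, size $O(\ell^{-3})$ and gradient $O(\ell^{-4})$, and $\Lambda$ annihilates constants. Consequently,

$$\|\omega\Lambda_1\Xi\|\le C\|\omega\Xi\|,\qquad \|\omega\Lambda_1\Xi\|+\ell\|\omega\nabla_1\Lambda_1\Xi\|\le C\ell\|\omega\nabla_1\Xi\|. \tag{19}$$

The same bounds hold with $\omega$ replaced by $1$ or by $\eta^{1/2}(y_1-y_2)$.

Estimating the kernel of the commutator as in step 4,

$$\Big|\frac d{dt}\langle W_L\rangle\Big|=N\,|\langle[V_1,\Lambda_1]\rangle|\le CN\ell\,\langle\mathcal E_1\rangle\le C\ell\langle\mathcal G\rangle .$$

By Gronwall's inequality, $\langle\mathcal G\rangle\le CN$ along the path. Furthermore,

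$$\|\omega\nabla_1\Psi_t\|^2=\|\nabla_1\Psi_t\|^2+(N-1)\,\|\eta^{1/2}(y_1-y_2)\nabla_1\Psi_t\|^2 .$$

The unitaries acting on electrons $3,\dots,N$ drop out of both terms, while $\Lambda_1$ and $\Lambda_2$ are bounded in both seminorms by (19). So $\Psi_t$ remains regular. Equations (9) and (19) then give

$$\Big|\frac d{dt}\langle W_S\rangle\Big|\le CN\|\omega\Lambda_1\Psi_t\|\,\|\Psi_t\|_\omega\le CN\ell.$$

Therefore

$$|\langle W\rangle_{\Psi_{\pm1}}-\langle W\rangle_\Psi|\le CN\ell . \tag{20}$$

**7. The two energy bounds.** For the lower bound take $\sigma=1$. By the equality in (5), $F-T_W$ is at least the ground-state energy of $\sum_ih_i+W^X$.

Let $H'=\sum_ih_i+W_L+W_S^X$, which has the form (10). Since $\mathcal G\le2H'+CN$ and $E'\le CN$, (18) gives $F-T_W\ge E'-CN\ell$. Apply $(U^{-1})^{\otimes N}$ to a ground state of $H'$, and use the result as a trial state for $H_A$. Equations (13), (16), (18) and (20) give $E_A\le E'+CN\ell$. Hence

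$$F-T_W\ge E_A-CN\ell.$$

For the upper bound, take a ground state $\Psi$ of $H_A$ with definite total momentum. Its one-body density matrix is diagonal in $p$, and $\langle p_1^2\rangle\le C$. By (17), the density of $U^{\otimes N}\Psi$ is $\nu\sigma(y/\ell)$, with $\sigma$ periodic and $\|\sigma-1\|_{C^2}\le C\ell^2$.

Step 1, with this $\sigma$, produces a state whose density is exactly $n_\ell$. Equations (5), (13), (16), (18) and (20) give

$$F-T_W\le E_A+CN\ell.$$

Without interaction, the ground states can be chosen as determinants. Their orbital energies are at most $C$, by the min-max principle and $h\le Cp^2$. Then (13) is immediate, and the same argument gives $T_s-T_W=E_A^0+O(N\ell)$.

Lastly, $E_H=2\pi N\nu\ell^2\sum_{G\ne0}|m_G|^2/G^2=O(N\ell^2)$. The large term $T_W$ cancels in $F-T_s-E_H$, and (4) follows. ∎

### C. The functional

Since (4) is uniform in $N$, the thermodynamic limit may be taken before $\ell\to0$. As in any scheme based on the HEG, we take the bulk energy $\varepsilon(\nu,A)=\lim\varepsilon_N$ as given input. Its value at $A=1$ is $\varepsilon(\nu)$. For scalar $A=a$, rescaling lengths in $H_A$ gives

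$$\varepsilon(\nu,a)=a^{-1}\varepsilon(a^3\nu). \tag{21}$$

We now define a local mean density and a local tensor. Let $q_0(\nu)=2(3\pi^2\nu)^{1/3}$, and let $w(r;\nu)$ be the Gaussian with transform $\hat w=e^{-q^2/q_0^2}$. For a given density, solve the three linear equations

$$-\nabla\cdot\big[n\,(e_j+\nabla\zeta_j)\big]+q_0^2(n)\,n\,\zeta_j=0. \tag{22}$$

Then set

$$\bar n(r)=\int w(r-r';n(r))\,n(r')\,dr',\qquad M_{ij}(r)=\frac1{\bar n(r)}\int w(r-r';n(r))\,\big[n\nabla\zeta_i\cdot\nabla\zeta_j\big](r')\,dr'.$$

Let $A(r)$ be the positive part of the matrix $1-M(r)$. With $\tilde n=[n(r)+n(r')]/2$ as in Ref. [3], the effective-mass (EM) functional is

$$E_{xc}^{\rm EM}=\int n\,\varepsilon\big(\bar n(r),A(r)\big)\,dr-\frac14\iint R(r-r';\tilde n)\,[n(r)-n(r')]^2\,dr\,dr'. \tag{23}$$

Here $R=K_{xc}-K_0$, with

$$K_0(q;\nu)=2\varepsilon'\hat w+2\nu\varepsilon'\,\partial_\nu\hat w+\nu\varepsilon''\hat w^2-\frac{2t_c}{3\nu}\frac{q^4}{(q^2+q_0^2)^2}. \tag{24}$$

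The subtraction of $K_0$ removes the linear response already contained in the first term of (23).

We require the following of the input:

- $\varepsilon(\nu,A)$ is continuous for $\nu>0$ and $0\le A\le1$, rotation invariant, smooth near $A=1$, and obeys (21).
- $K_{xc}(r;\nu)$ is a delta function plus a regular part. The latter is continuous in $\nu$ and, on compact density intervals, bounded by an integrable function of $r$.
- $K_{xc}$ obeys (2) and the compressibility rule $K_{xc}(q=0)=(\nu\varepsilon)''$.

The kernel of Ref. [11] is of this type.

## III. RESULTS

### A. Weak, slow and rapid modulations

**Theorem 2.** *With this input, (23) has the following properties for smooth positive periodic densities. Energies are per unit volume.*

*(i) For $n=\nu+\lambda\rho$, with $\rho$ of zero mean,*

$$E_{xc}^{\rm EM}=\nu\varepsilon(\nu)+\tfrac12\lambda^2\sum_qK_{xc}(q;\nu)|\rho_q|^2+o(\lambda^2).$$

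*(ii) For $n=n_\ell$ and $\ell\to\infty$, at any amplitude, $E_{xc}^{\rm EM}-E_{xc}^{\rm NLDA}=O(\ell^{-4})$.*

*(iii) For $n=n_\ell$ and $\ell\to0$, at any amplitude, $E_{xc}^{\rm EM}$ tends to the exact value $\nu\varepsilon(\nu,A)$.*

*Proof.* Call the first term of (23) $E_0$.

(i) Rotation invariance and (21) give $\partial\varepsilon/\partial A_{ij}=t_c\delta_{ij}/3$ at $A=1$. To second order,

$$\bar n=\nu+\lambda\,w*\rho+\lambda^2\rho\,(\partial_\nu w*\rho).$$

To first order, (22) gives $\zeta_{j,q}=i\lambda q_j\rho_q/[\nu(q^2+q_0^2)]$. Thus $M=O(\lambda^2)$, and the mean of ${\rm tr}\,M$ is, to leading order,

$$\frac{\lambda^2}{\nu^2}\sum_q\frac{q^4|\rho_q|^2}{(q^2+q_0^2)^2}.$$

Inserting these expansions, the quadratic part of $E_0$ is $\frac12\lambda^2\sum_qK_0(q)|\rho_q|^2$. The double integral adds $\frac12\lambda^2\sum_q[R(q)-R(0)]|\rho_q|^2$. Since $K_0(0)=(\nu\varepsilon)''$, we have $R(0)=0$, and (i) follows.

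(ii) Put $\zeta_j^0=\partial_jn/(q_0^2n)$. Multiplying (22) by $\zeta_j-\zeta_j^0$ and integrating gives

$$\int n|\nabla(\zeta_j-\zeta_j^0)|^2\le\int n|\nabla\zeta_j^0|^2=O(\ell^{-4}).$$

As $|\varepsilon(\bar n,A)-\varepsilon(\bar n)|\le C\,{\rm tr}\,M$, we may replace $A(r)$ by 1. Moreover, $\bar n=n+\Delta n/q_0^2+O(\ell^{-4})$. An integration by parts yields

$$E_0-E_{xc}^{\rm LDA}=-\int\big(n\varepsilon'/q_0^2\big)'\,|\nabla n|^2+O(\ell^{-4}). \tag{25}$$

The coefficient of $q^2$ in (24) is $-2(\nu\varepsilon'/q_0^2)'$, and $K_0$ decays exponentially in space. Expand $-\frac14\iint K_0\,[n(r)-n(r')]^2$ about the midpoint of $r$ and $r'$. Only even orders occur, and the result is again the right side of (25). The difference of these two quantities is exactly $E_{xc}^{\rm EM}-E_{xc}^{\rm NLDA}$.

(iii) Write $\zeta_j=\ell\,\tilde\zeta_j(r/\ell)$. Then $\tilde\zeta_j$ minimizes $\langle m|e_j+\nabla\tilde\zeta|^2+\ell^2q_0^2m\tilde\zeta^2\rangle_c$. Using the minimizer $\chi_j$ of (3) as a trial function gives $\langle m|\nabla(\tilde\zeta_j-\chi_j)|^2\rangle_c\le C\ell^2$.

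The Gaussian averages tend uniformly to cell averages. Hence $\bar n\to\nu$ and

$$M_{ij}\to\langle m\nabla\chi_i\cdot\nabla\chi_j\rangle_c=\delta_{ij}-A_{ij},$$

so that $E_0\to\nu\varepsilon(\nu,A)$.

For the double integral, let $g(n,n',r)$ be continuous in the densities and, on compact density intervals, dominated by an integrable function of $r$. Averaging over the rapid periodic variable gives

$$\iint g\big(n_\ell(r),n_\ell(r'),r-r'\big)\longrightarrow\int_{\rm cell}dx\int_{\rm cell}dx'\int dr\;g\big(\nu m(x),\nu m(x'),r\big). \tag{26}$$

By (2) and (24), $R(q\to\infty)=0$, so $R$ contains no delta function. Its spatial integral is $R(q=0)=0$ at every density. The limit of the double integral in (23) is therefore zero. ∎

### B. Cubic crystals

For cubic symmetry $A$ is a scalar $a$. Let $e(r_s)=r_s\varepsilon$ for the ordinary HEG, where $r_s=(3/4\pi\nu)^{1/3}$. Equations (4) and (21) give

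$$\frac{E_{xc}}N\longrightarrow\frac{e(r_s/a)}{r_s}. \tag{27}$$

The limit is then fixed by existing HEG data. The exchange part of $e$ is constant, so the modulation enters (27) only through correlation.

For example, take $m=\prod_{j=1}^3(1+\lambda\cos2\pi x_j)$ with $|\lambda|<1$. The minimizer $\chi_j$ depends only on $x_j$, and $a$ is the harmonic mean of one factor, namely $\sqrt{1-\lambda^2}$. The exact limit is $r_s^{-1}e(r_s/\sqrt{1-\lambda^2})$.

For any profile of small amplitude, ${\rm tr}(1-A)=\langle(m-1)^2\rangle_c$ to leading order. The limiting energy per volume then changes by $-\frac13\nu t_c\langle(m-1)^2\rangle_c$. This agrees with Holas's value (2), which was not used in the proof of Theorem 1.

Anisotropic HEG data can be avoided by replacing $\varepsilon(\bar n,A)$ in (23) with (21), evaluated at $a={\rm tr}A/3$. This version needs only the input of Ref. [3]. It keeps (i) and (ii), and it keeps (iii) for all cubic profiles.

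### C. Two-point functionals

Consider any functional

$$\tilde E[n]=\int f(n,\nabla n)\,dr+\iint g\big(n(r),n(r'),r-r'\big)\,dr\,dr', \tag{28}$$

with $g$ as in (26). We assume that $f$ is bounded, uniformly in $\nabla n$, on compact intervals of positive densities. The class contains the LDA, gradient approximations with a bounded enhancement factor, and (1) with any continuous mean of $n(r)$ and $n(r')$.

We use two standard HEG limits [20,21]. At high density, $e$ tends to the Dirac value $-0.4582$. At low density its limit is at most the Wigner-crystal value $-0.8959$.

**Theorem 3.** *Every functional (28) has a relative error above 32% on some smooth, positive, periodic density of cubic symmetry.*

*Proof.* Let $0<\alpha<1$ and $0<\tau<0.02$. Choose a smooth monotone function $\mu$ with $\mu(t)+\mu(1-t)=2$, equal to $\alpha$ for $t\ge\frac12+\tau$. In the unit cube centered at the origin, define

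$$m_1(x)=\mu(4\pi|x|^3/3),\qquad m_2=2-m_1 .$$

These describe dense balls in a dilute medium and dilute balls in a dense medium. The inscribed ball has volume $\pi/6>0.52$, so both profiles extend smoothly and periodically.

Both have the distribution of values of $\mu(t)$, with $t$ uniform on $[0,1]$. By (26), their two-point terms have the same limit. Their gradients vanish outside a shell of volume $2\tau$, so their $f$ terms differ by $O(\tau)$ at fixed $\alpha$ and $\nu$.

Their effective masses, however, differ. For $m_1$, choose $\chi=-x_1$ in the ball of volume $0.52$ and cut it off inside the cube. Equation (3), along the first axis, gives $a_1\le C\alpha$, with $C$ independent of $\tau$. For $m_2$, a fraction $1-\pi/4$ of the lines parallel to that axis miss the inscribed ball. On these lines $m_2\ge1$ and $\int(1+\partial_1\chi)^2dx_1\ge1$. Hence $a_2\ge1-\pi/4$.

Now choose $r_s$, $\alpha$, $\tau$ and $\ell$ small, in this order. By (27), the exact values of $r_sE_{xc}/N$ lie below $-0.895$ for $m_1$, and between $-0.459$ and $-0.457$ for $m_2$. The two values given by (28) are arbitrarily close to each other. For any common value, one of the two relative errors is at least

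$$\frac{0.895-0.459}{0.895+0.459}>0.32 .\qquad∎$$

The error of (23) tends to zero on both families. Theorem 3 is a worst-case statement, and it does not cover orbital-dependent functionals.

## IV. CONCLUSIONS

For a rapidly varying periodic density, the exact XC energy depends on the profile only through its mean and its effective conductivity. This has been proved for any amplitude and any mean density, with an error uniform in the size of the system. It extends the large-wave-vector limit of the HEG kernel beyond linear response.

The functional (23) satisfies this constraint and agrees with the scheme of Ref. [3] for weak and for slow variations. It requires three additional linear equations and local Gaussian averages. Information of this kind is necessary, because in the rapid limit two-point functionals see the distribution of density values but not whether the dense regions are connected.

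The functional has not been tested numerically. Valence densities in real solids lie between the slow and rapid regimes, where the result depends on the choice of $w$ and $q_0$. Nothing is claimed for atoms or for the Coulombic tail of the XC potential.

## References

1. P. Hohenberg and W. Kohn, Phys. Rev. **136**, B864 (1964).
2. W. Kohn and L. J. Sham, Phys. Rev. **140**, A1133 (1965).
3. M. Palummo, G. Onida, R. Del Sole, M. Corradini and L. Reining, Phys. Rev. B **60**, 11329 (1999).
4. O. Gunnarsson, M. Jonson and B. I. Lundqvist, Phys. Rev. B **20**, 3136 (1979).
5. I. I. Mazin and D. J. Singh, arXiv:cond-mat/9709138.
6. M. Vanzini, A. Aouina, M. Panholzer, M. Gatti and L. Reining, arXiv:1903.07930.
7. M. Lewin, E. H. Lieb and R. Seiringer, Pure Appl. Anal. **2**, 35 (2020).
8. J. P. Perdew, T. Lebeda, R. Maniar, C. Shahi, A. Ruzsinszky and J. Sun, arXiv:2610.07201.
9. A. Holas, in *Strongly Coupled Plasma Physics*, edited by F. J. Rogers and H. E. DeWitt (Plenum, 1987).
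10. S. Moroni, D. M. Ceperley and G. Senatore, Phys. Rev. Lett. **75**, 689 (1995).
11. M. Corradini, R. Del Sole, G. Onida and M. Palummo, Phys. Rev. B **57**, 14569 (1998).
12. J. M. Luttinger and W. Kohn, Phys. Rev. **97**, 869 (1955).
13. A. Bensoussan, J.-L. Lions and G. Papanicolaou, *Asymptotic Analysis for Periodic Structures* (North-Holland, 1978).
14. M. Sh. Birman and T. A. Suslina, St. Petersburg Math. J. **15**, 639 (2004); **17**, 897 (2006).
15. A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).
16. M. Levy, Proc. Natl. Acad. Sci. USA **76**, 6062 (1979); E. H. Lieb, Int. J. Quantum Chem. **24**, 243 (1983).
17. I. Zh. Petkov, M. V. Stoitsov and E. S. Kryachko, Int. J. Quantum Chem. **29**, 149 (1986).
18. J. Moser, Trans. Am. Math. Soc. **120**, 286 (1965).
19. D. G. Aronson, Bull. Am. Math. Soc. **73**, 890 (1967).
20. G. M. Graf and J. P. Solovej, Rev. Math. Phys. **6**, 977 (1994).
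21. G. F. Giuliani and G. Vignale, *Quantum Theory of the Electron Liquid* (Cambridge University Press, 2005).
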